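\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf\theequation. #1.}}
\renewcommand{\labelenumi}{\arabic{enumi}.)}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sS}{\mathcal S}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
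\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Transverse projective uniformization]{Transverse projective uniformization, extremal Chern classes and complex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53B10; 32M25; 32Q30}

\begin{abstract}
Jahnke and Radloff classified the projective manifolds with a holomorphic projective structure. We extend their theorem to transverse projective structures of possibly singular foliations of any codimension $q$ on compact K\"ahler manifolds. If the determinant of the conormal sheaf is pseudoeffective, such a foliation is transversely modelled on one of the $q+1$ homogeneous domains $\B_k\times\C^{q-k}$. These foliations are also characterized by a Chern class equality and a slope inequality. Every $k$ occurs as soon as the leaves have positive dimension. For the foliation by points only $k=0,1,q$ survive, and one obtains the theorem of Jahnke and Radloff together with its K\"ahler version.
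\end{abstract}
\maketitle

\section*{Introduction}

A projective structure on a complex manifold $X$ of dimension $n$ amounts to a local biholomorphism $\tilde X\to\PP_n$ from the universal cover, equivariant for a projective representation of $\pi_1(X)$. All Riemann surfaces have one. In higher dimension Kobayashi and Ochiai showed that the compact K\"ahler--Einstein examples are $\PP_n$, the finite \'etale quotients of tori and the quotients of the ball $\B_n$ (\cite{KO}). The remaining projective examples were determined by Jahnke and Radloff (\cite{JR}):

\begin{theorem}\label{JR}
For a projective manifold $X$ without K\"ahler--Einstein metric the following are equivalent:
\begin{enumerate}
\item $X$ has a projective structure.
\item Some finite \'etale cover is an abelian group scheme $f:X'\to C$ over a compact Shimura curve with $2\deg f_*\Omega^1_{X'/C}=(n-1)\deg K_C$.
\item Some finite \'etale cover is a fiber power of the Kuga family attached to a division quaternion algebra over a totally real field which splits at exactly one infinite place.
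\end{enumerate}
\end{theorem}

This is a statement about equivariant submersions $\tilde X\to\PP_q$ in the extreme case $q=n$. Here we treat every $q\le n$, on any compact K\"ahler manifold, and we allow singularities in codimension two. The fibers of such a map define a foliation $\sF$ of codimension $q$ on $X$ with a \emph{transverse projective structure}, see (\ref{deftrans}). Its leaves need not be closed. The role of $T_X$ passes to the normal sheaf $N$, and that of $K_X$ to
\[K:=\det N^*.\]

The models are as follows. For $0\le k\le q$ let $U(k,1)$ be the group of the hermitian form $\langle z,z\rangle=|z_0|^2-|z_1|^2-\dots-|z_k|^2$ and put
\[\DD_{k,q}=\{[y:z]\in\PP(\C^{q-k}\oplus\C^{k+1})\mid\langle z,z\rangle>0\}\simeq\B_k\times\C^{q-k}.\]
This domain is homogeneous under the group $G_{k,q}\subset PGl_{q+1}(\C)$ of transformations
\[\begin{pmatrix}u&\lambda\\0&\gamma\end{pmatrix},\qquad u\in U(q-k),\quad\gamma\in U(k,1),\quad\lambda\in\Hom(\C^{k+1},\C^{q-k}).\]

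\begin{theorem}\label{main}
Let $\sF$ be a possibly singular holomorphic foliation of codimension $q\ge1$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. The following are equivalent:
\begin{enumerate}
\item $\sF$ has a transverse projective structure and $K$ is pseudoeffective.
\item $\big(2(q+1)c_2(N)-qc_1^2(N)\big)\cdot\omega^{n-2}=0$, and every subsheaf $S\subset N$ satisfies $(q+1)\deg S\le-\rk S\cdot\deg K$.
\item For some $0\le k\le q$, $\sF$ has a transverse projective structure with holonomy in $G_{k,q}$ whose development is a holomorphic map $\tilde X\to\DD_{k,q}$.
\end{enumerate}
In this case $N$ is locally free, $K$ is hermitian semipositive, and $k$ is the largest integer with $c_1(K)^k\ne0$.
\end{theorem}

The structure in 3.) may differ from the one given in 1.), as it does on Riemann surfaces. About the given structure we prove:

\begin{theorem}\label{holonomy}
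Let $\sF$ and $k$ be as above, and let $\delta$ and $\rho$ be development and holonomy of any transverse projective structure of $\sF$. Then $\delta$ is holomorphic on all of $\tilde X$. It omits $\PP(U)$ for a subspace $U\subset\C^{q+1}$ of dimension $q-k$ which is preserved by a subgroup of finite index in $\rho(\pi_1(X))$. If $k\ge2$, then in suitable coordinates this subgroup acts on $\PP(\C^{q+1}/U)$ through $PU(k,1)$, and $\delta(\tilde X)\subset\DD_{k,q}$.
\end{theorem}

For the foliation by points, pseudoeffectivity excludes only $\PP_n$, and a count of lattice ranks leaves $k=0,1,n$. This gives

\begin{corollary}\label{points}
A compact K\"ahler manifold $X$ has a projective structure if and only if it is $\PP_n$, a finite \'etale quotient of a torus, a ball quotient, or some finite \'etale cover admits a submersion $f:X'\to C$ onto a curve of genus $\ge2$ whose fibers are tori, with $2\deg f_*\Omega^1_{X'/C}=(n-1)\deg K_C$. If $X$ is projective, $f$ can be chosen to be an abelian group scheme.
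\end{corollary}

Together with the description of such group schemes by Viehweg and Zuo (\cite{VZ}), which is also how \cite{JR} arrives at quaternion algebras, this recovers (\ref{JR}). The restriction on $k$ is special to $q=n$:

\begin{example}
1.) Linear foliations on tori have $k=0$. The two tautological foliations on a compact quotient of the bidisc have $k=q=1$.

2.) There are families of abelian varieties over compact quotients of $\B_2$ whose Hodge bundle contains the tautological line bundle of the ball. The corresponding abelian integral and the two coordinates of $\B_2$ define a regular foliation with $k=2$ and $q=3$.

More generally, for \emph{all} $n>q\ge k\ge0$ with $q\ge1$ there are examples on projective manifolds of dimension $n$, see (\ref{allk}). Without pseudoeffectivity there is no classification, because then every representation in $Sl_{q+1}(\C)$ is a holonomy, see (\ref{necessary}).
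\end{example}

In codimension one, Touzet proved that a pseudoeffective conormal bundle by itself yields a transverse euclidean or hyperbolic metric, possibly degenerate along an invariant divisor (\cite{To}). Transversely projective foliations of codimension one are studied in \cite{LPT}. In higher codimension, Koziarz and Mok treat equivariant submersions when $X$ is a ball quotient (\cite{KM}). Druel considers regular foliations whose normal bundle is projectively flat as a foliated bundle, a different condition which forces $c_1(N)=0$ (\cite{Dr}). We know of no earlier classification for $1<q<n$. As in (\ref{JR}), flatness is part of our hypothesis, and we do not treat non--flat projective connections (see \cite{BD} for threefolds).

The proof in \cite{JR} goes through the Shafarevich map and the Iitaka fibration of $K_X$. When the leaves are dense, no power of $K$ need have a section, so we use Hodge theory instead. Our tools are Simpson's filtration of a flat bundle (\cite{Si3}, \cite{LSYZ}), a normal form modelled on the slices of Collier and Wentworth for curves (\cite{CW}), and Demailly's integrability argument (\cite{De}). The step (\ref{scalar}) is in the spirit of \cite{Mo}. The main implication 1.) $\Rightarrow$ 2.) and (\ref{holonomy}) are proved in section~\ref{secpairs}. The implication 2.) $\Rightarrow$ 3.), which starts from Simpson's method of uniformization (\cite{Si1}), and (\ref{points}) are proved in section~\ref{secchern}.

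\medskip
\noindent{\bf Notations.} $X$ is connected, sheaves are coherent, and degrees refer to $\omega$. Conditions on $c_2$ are empty if $n=1$. A property holds \emph{at a general point}, resp.\ \emph{in codimension one}, if it holds outside an analytic subset of codimension $\ge1$, resp.\ $\ge2$. The letters $v,\xi$ denote tangent vectors of type $(1,0)$ or local holomorphic vector fields. $\PP(\cdot)$ is the space of lines.

\section{Transverse projective structures}

\para{Foliations}
A foliation of codimension $q$ is a saturated involutive subsheaf $\sF\subset T_X$ of corank $q$. Its normal sheaf is $N=(T_X/\sF)^{**}$. Let $X^\circ$ be the open set where $\sF$ is a subbundle. Its complement has codimension $\ge2$.

\begin{definition}\label{deftrans}
A \emph{transverse projective structure} of $\sF$ is an open covering of $X^\circ$ together with submersions to $\PP_q$ which define $\sF$ and differ on overlaps by elements of $PGl_{q+1}(\C)$.
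\end{definition}

\para{Development and induced bundles}\label{dev}
As $\pi_1(X^\circ)=\pi_1(X)$, continuation of one chart gives the \emph{holonomy} $\rho:\pi_1(X)\to PGl_{q+1}(\C)$ and the $\rho$--equivariant \emph{development} $\delta$. By Levi's extension theorem $\delta$ is a meromorphic map from $\tilde X$ to $\PP_q$.

The preimage of $\rho(\pi_1(X))$ in $Sl_{q+1}(\C)$ is finitely generated. By Selberg's lemma it has a torsion free subgroup of finite index. So after a finite \'etale cover $\rho$ lifts to $Sl_{q+1}(\C)$, and after a further one its Zariski closure is connected. Let $(V,\nabla)$ be the associated flat bundle. The map $\delta$ defines a saturated invertible subsheaf $L\subset V$, and $d\delta$ identifies $N$ with $V/L\otimes L^{-1}$ over $X^\circ$. Hence $K\simeq L^{q+1}$. Condition 1.) of (\ref{main}) therefore leads to the following notion.

\begin{definition}\label{pair}
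A \emph{developing pair} $(V,L)$ consists of a flat bundle $V\neq 0$ whose monodromy has connected Zariski closure, a pseudoeffective line bundle $L$, and a holomorphic map $s:L\to V$ such that, locally, $s$ and its derivatives $\nabla_vs$ span $V$ in codimension one.
\end{definition}

Any nonzero flat quotient of $V$ again forms a developing pair with $L$.

\para{Chern classes}\label{chern}
For a sheaf $E$ of rank $r$ put $\Delta(E)=2rc_2(E)-(r-1)c_1^2(E)$. The class in 2.) of (\ref{main}) is $\Delta(\sO_X\oplus N)$. If $L$ is a subbundle of $V$ in (\ref{dev}), it equals $\Delta(V\otimes L^{-1})=0$.

\begin{proof}[Proof of 3.) $\Rightarrow$ 1.) in (\ref{main})]
The form $\langle z,z\rangle$ defines a $G_{k,q}$--invariant metric on the canonical bundle $\sO(-q-1)$ of $\DD_{k,q}$. Its curvature is the pull back of a K\"ahler form on $\B_k$. So $K$ has a smooth metric with semipositive curvature of generic rank $k$. In particular $c_1(K)^k\ne0=c_1(K)^{k+1}$.
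\end{proof}

\section{Flat bundles}

\para{Harmonic bundles}\label{harm}
Let $(E,\theta)$ be a Higgs bundle with a hermitian metric and Chern connection $\partial+\db$. Put $D'=\partial+\theta^*$ and $D''=\db+\theta$. The bundle is \emph{harmonic} if $D'+D''$ is flat. Then $\partial\theta=0$, the Chern curvature is
\[R(v,\bar v)=[\theta_v^*,\theta_v],\]
and the K\"ahler identities and the $D'D''$--lemma hold (\cite{Si2}, \S2). We note two consequences.
\begin{itemize}
\item[(a)] If $t$ is a local section with $D''t=0$, then $\log|t|^2$ is plurisubharmonic.
\item[(b)] If a form $a$ satisfies $(D'')^*a=0$ and $D''D'a=0$, then $D'a=0$. Indeed, $D'a$ is both harmonic and $D'$--exact.
\end{itemize}
We use the following theorem, due to Simpson for bundles (\cite{Si1}) and extended to sheaves in \cite{BSch} by the method of \cite{BS}; see also \cite{NZ}.

\begin{theorem}\label{simpson}
A stable reflexive Higgs sheaf $E$ on $X$ satisfies $\Delta(E)\cdot\omega^{n-2}\ge0$. If equality holds, then $E$ is locally free and has a metric for which the curvature of $D'+D''$ is a scalar $(1,1)$--form.
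\end{theorem}

By rescaling the metric, this form can be prescribed within its cohomology class. A Higgs sheaf is \emph{graded} if $E=\bigoplus E^p$ and $\theta$ lowers $p$ by one. In that case (semi)stability can be tested on graded subsheaves, and the metric makes the grading orthogonal (\cite{Si1}, \S8; \cite{Si2}, \S4).

\begin{lemma}\label{JH}
Let $E$ be a torsion free semistable graded Higgs sheaf with $\Delta(E)\cdot\omega^{n-2}=0$, and let $E_j$ be the factors of a graded Jordan--H\"older filtration. Assume that the homogeneous parts of the $E_j$ are the successive quotients of a filtration of some reflexive sheaf. Then each $E_j$ is locally free, has a metric as in (\ref{simpson}), and $c_1(E_j)/\rk E_j=c_1(E)/\rk E$.
\end{lemma}

\begin{proof}
Let $r,r_j$ be the ranks, $\epsilon_j=c_1(E_j)/r_j-c_1(E)/r$, and let $Z_j$ be the codimension two cycle of $E_j^{**}/E_j$. Then
\[\Delta(E)/r=\sum\big(\Delta(E_j^{**})/r_j+2[Z_j]-r_j\epsilon_j^2\big).\]
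By (\ref{simpson}) and the Hodge index theorem each of the three terms is nonnegative against $\omega^{n-2}$. Hence $\epsilon_j=0$, equality holds in (\ref{simpson}) for $E_j^{**}$, and $E_j=E_j^{**}$ outside a set $Z$ of codimension $\ge3$. For a small ball $B$ we have $H^1(B\setminus Z,\sO)=0$, so the filtration splits on $B\setminus Z$ with free quotients. Its steps are reflexive, so the same is true on $B$.
\end{proof}

\para{A normal form}
We shall use harmonic bundles $E=\bigoplus V_w$ which are orthogonal sums of holomorphic bundles indexed by finitely many real \emph{weights}, with $\theta_vV_w\subset V_{w-1}$. Tensor constructions inherit weights. An $(a,b)$--form with values in weight $w$ has \emph{total weight} $w+a$. Thus $D''$ preserves the total weight and $D'$ raises it by one.

\begin{proposition}\label{normal}
Let $(V,\nabla)$ be flat and let $0=U^0\subset\dots\subset U^m=V$ be flat subbundles. Then $V$ can be identified smoothly with a harmonic bundle $E=\bigoplus V_w$ as above such that
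\begin{enumerate}
\item each $U^j$ is of the form $V_{\ge w}$ and is preserved by $\theta$ and $\theta^*$,
\item $\nabla=D'+D''+\eta$, where all components of $\eta$ have positive total weight,
\item $D'\eta=0$ and $(D''+\eta)^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $m=1$. Consider finite decreasing filtrations $F$ of $V$ by saturated subsheaves with $\nabla F^p\subset F^{p-1}\otimes\Omega^1_X$, and put $\Phi(F)=\sum\deg F^p$. If $F^p=F^{p-1}$, then $F^p$ is flat. So at most $\rk V$ terms of the sum are nonzero. There is a constant $C$ such that $C[\omega]-c_1(S)$ is pseudoeffective for all $S\subset V$. Pseudoeffective classes of bounded degree form a bounded set, so only finitely many values of $\deg S$ exceed any given number. Hence $\Phi$ attains its maximum at some $F$.

The graded Higgs sheaf $Gr_FV$ is semistable. Indeed, if $I$ is a saturated graded Higgs subsheaf, then the preimages of the $I^p$ in $F^p$ form a filtration of the same kind with value $\Phi(F)+\deg I$. Take a graded Jordan--H\"older filtration $Gr_FV=I_0\supset\dots\supset I_t=0$ and let $V_{\ge p+j/t}$ be the preimage of $I_j^p$ in $F^p$. Then $\nabla_vV_{\ge w}\subset V_{\ge w-1}$. By (\ref{JH}) these are subbundles, and the associated graded $E$ is harmonic.

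For general $m$ do this on each $U^j/U^{j-1}$, and shift the weights so that they exceed those of $U^{j+1}/U^j$. Any smooth splitting of the resulting filtration satisfies 1.) and 2.).

Change the splitting by $1+u$, with $u$ of weight $w>0$. This adds $D''u$ to the component $\eta_w$ of total weight $w$ and leaves the lower components unchanged. By Hodge decomposition we reach $(D'')^*\eta=0$ in finitely many steps. Flatness reads
\[D'\eta+D''\eta+\eta\wedge\eta=0,\]
and applying $D'$ gives $D''D'\eta=[D'\eta,\eta]$. If $D'\eta_w$ were the lowest nonzero component of $D'\eta$, we would get $D''D'\eta_w=0$, against (\ref{harm}) (b). This proves 3.).
\end{proof}

By 3.) we obtain a Higgs bundle
\[H=(V,\ \db+\eta^{0,1},\ \phi),\qquad\phi:=\theta+\eta^{1,0}.\]
In particular \emph{the $\phi_v$ commute with each other}. We have
\[\nabla^{1,0}=\partial+\phi,\qquad\nabla^{0,1}=\db+\eta^{0,1}+\theta^*.\]
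So $E$, $H$ and $V$ are three holomorphic structures on one smooth bundle, and the $V_{\ge w}$ are holomorphic for each of them. The normal form is inherited by the subquotients $U^j/U^l$ and by finite \'etale covers.

\begin{lemma}\label{stable}
If the flat bundle $V$ is irreducible, then $H$ is stable.
\end{lemma}

\begin{proof}
Let $S\subset H$ be a saturated Higgs subsheaf of rank $r>0$ and degree $\ge0$, and let $M=\det S$. It gives a nonzero section $t$ of $\bigwedge^rV\otimes M^{-1}$ with $(D''+\eta-\chi)t=0$, where $\chi=\tr\phi|_S$ is a holomorphic $1$--form. The lowest component of $t$ is $D''$--closed, so $M^{-1}$ is pseudoeffective by (\ref{harm}) (a). Hence $c_1(M)=0$, and we give $M$ a flat metric.

Now $D'$ anticommutes with $D''+\eta-\chi$, so this operator kills $D't$. The lowest component of $D't$ is therefore $D''$--closed, and (\ref{harm}) (b) gives $D't=0$. Thus $\nabla t=\chi t$. So $S$ is a flat subbundle, and $S=V$.
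\end{proof}

\section{Developing pairs}\label{secpairs}

Let $(V,L)$ be a developing pair of rank $q+1\ge1$. Fix a composition series $U^\bullet$ of the flat bundle $V$ and a normal form (\ref{normal}). We work in local trivializations of $L$ when convenient, and put
\[\sF=\{v\mid\nabla_vs\in L\},\qquad\sG=\{v\mid\theta_v=0\}.\]
Let $w_0$ be the largest number with $L\subset V_{\ge w_0}$. Let $s_0:L\to V_{w_0}$ be the induced nonzero holomorphic map, and $Q=V_{w_0-1}$. Since the $\nabla_vs$ lie in $V_{\ge w_0-1}$, no weight is smaller than $w_0-1$. The goal of this section is

\begin{theorem}\label{structure}
The map $s_0$ is an isomorphism, $U^{m-1}=V_{>w_0}$, the harmonic bundle of $V/U^{m-1}$ is $V_{w_0}\oplus Q$, and $\theta$ vanishes on $U^{m-1}$.
\end{theorem}

Pointwise assertions about tangent vectors are meant at a general point.

\para{Degrees along leaves}
Let $\sE\subset T_X$ have corank $r<n$. A \emph{transverse volume} for $\sE$ is a smooth closed form $\mu$ on $X$ which at a general point equals $i^{r^2}\Theta\wedge\bar\Theta$, for a product $\Theta$ of $r$ linear forms cutting out $\sE$. For a real $(1,1)$--form $\beta$, the form $\beta\wedge\mu\wedge\omega^{n-r-1}$ is then a positive multiple of the trace of $\beta|_\sE$. Put
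\[\deg_\sE S=\int_Xc_1(S)\wedge\mu\wedge\omega^{n-r-1}.\]
Pseudoeffective line bundles have $\deg_\sE\ge0$. A hermitian bundle is \emph{flat along $\sE$} if its curvature restricts to zero on $\sE$.

The form $\alpha=i\tr(\theta\wedge\theta^*)$ is closed and semipositive with kernel $\sG$. So a power of $\alpha$ is a transverse volume for $\sG$. All $V_w$ are flat along $\sG$. If $\sG$ or $\sF$ is zero, the assertions about it below are empty.

\begin{lemma}\label{CW}
Let $\sE$ have a transverse volume. Let $A$ be a hermitian holomorphic bundle with $R(\xi,\bar\xi)=[\psi_\xi^*,\psi_\xi]$ for $\xi\in\sE$, where $\psi$ is an $\End A$--valued $(1,0)$--form. If a subsheaf $S\subset A$ is invariant under these $\psi_\xi$, then $\deg_\sE S\le0$. In case of equality $S$ is also invariant under the $\psi_\xi^*$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $S$. Where $S$ is a subbundle, the curvature of $\det S$ in the direction $\xi$ is at most $\tr(\pi R(\xi,\bar\xi))=-|\pi\psi_\xi(1-\pi)|^2$. The zeros of $\det S\to\bigwedge^{\rk S}A$ contribute a negative current.
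\end{proof}

If $\Theta\in H^0(X,\Omega^r_X\otimes M^{-1})$ and $e^{-\varphi}$ is a smooth metric on $M$, then $\mu=e^\varphi i^{r^2}\Theta\wedge\bar\Theta$ is a global form, and
\begin{equation}\label{dem}
i\partial\db\mu=i\partial\db\varphi\wedge\mu+e^\varphi i^{(r+1)^2}\Psi\wedge\bar\Psi,\qquad\Psi=\partial\Theta+\partial\varphi\wedge\Theta.
\end{equation}
This is the formula behind \cite{De}.

\begin{lemma}\label{flag}
If $\nabla_\xi s\in V_{\ge w}+L$, then $\theta_\xi V_u=0$ for all $u<w+1$. In particular $\sF\subset\sG$.
\end{lemma}

\begin{proof}
Fix $u$ and put $F=V_{>u-1}\supset V_{\ge w}$. The curvature $\beta$ of $\det F$ in the direction $v$ is $\sum_{u-1<t\le u}\|\theta_v|_{V_t}\|^2\ge0$. Let $W$ be the saturation of $F+L$ and $r$ its corank. The map $T_X\to V/W\otimes L^{-1}$ is generically onto, and its kernel $\sE$ contains $\xi$. We may assume $r<n$.

The $r$--th exterior power of this map is a section $\Theta$ of $\Omega_X^r\otimes M^{-1}$, where $c_1(M)=rc_1(L)+c_1(W)$. Either $W=F$, or $c_1(W)-c_1(F)-c_1(L)$ is effective. So $M$ has a singular metric with $i\partial\db\varphi\ge\beta$. Regularize $\varphi$ locally and pass to the limit in (\ref{dem}), using that $e^\varphi$ is locally bounded. We get
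\[i\partial\db\mu\wedge\omega^{n-r-1}\ge\beta\wedge\mu\wedge\omega^{n-r-1}\ge0.\]
The left hand side has integral zero. Hence $\beta|_\sE=0$.
\end{proof}

\begin{lemma}\label{metric}
The map $s_0$ has no zeros. With the induced metric $L$ is flat along $\sG$. The foliation $\sF$ has a transverse volume.
\end{lemma}

\begin{proof}
Suppose $Q=0$, so that $\theta s_0=0$. Let $e^{-\varphi}$ be a singular metric on $L$ with $\varphi$ plurisubharmonic. Then $\log|s_0|^2+\varphi$ is a plurisubharmonic function on $X$, hence constant. So $s_0$ has no zeros.

Suppose $Q\ne0$. The map $T_X\to Q\otimes L^{-1}$, $v\mapsto\theta_vs_0$, is onto in codimension one. By (\ref{flag}), $\theta_\xi V_{w_0}=0$ for $\xi$ in its kernel. Hence $\theta$ induces a map $V_{w_0}\to\End Q\otimes L$, first in codimension one and then everywhere by Hartogs' theorem. It sends $s_0$ to the identity, so again $s_0$ has no zeros.

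As a subbundle of $V_{w_0}$, $L$ has curvature $\le0$ along $\sG$. Since $\deg_\sG L\ge0$, it is flat along $\sG$. Finally apply (\ref{dem}) to $\Theta=s\wedge(\nabla s)^q$ and $M=L^{q+1}\otimes\det V^{-1}$. The first term on the right vanishes because $\sF\subset\sG$. Integration against $\omega^{n-q-1}$ gives $\Psi=0$, so $\mu$ is closed.
\end{proof}

From now on $\partial$ and $\nabla$ are coupled with the Chern connection of $L$.

\begin{lemma}\label{liouville}
Let $t$ be a holomorphic section of $V\otimes L^{-1}$ or of $V^*\otimes L\otimes\End E$. Then $\partial_\xi t=0$ for $\xi\in\sG$. In particular
\begin{equation}\label{nablas}
\nabla_\xi s=\phi_\xi s\qquad(\xi\in\sG).
\end{equation}
\end{lemma}

\begin{proof}
Decompose $t=\sum t_w$ by the weights of $V$, resp.\ $V^*$. We have $\db t=-bt$, where $b=\theta^*+\eta^{0,1}$ raises weights. By (\ref{normal}), $\partial b=-[\theta^*,\eta^{1,0}]$, which restricts to zero on $\sG$. Assume $\partial t_u|_\sG=0$ for $u<w$. Then $\partial\db t_w|_\sG=0$, and by flatness along $\sG$
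\[\partial\db|t_w|^2(\xi,\bar\xi)=|\partial_\xi t_w|^2+|\db_{\bar\xi}t_w|^2\qquad(\xi\in\sG).\]
Integration against the transverse volume gives $\partial t_w|_\sG=0$.
\end{proof}

\para{Irreducible factors}
Put $U_j=U^j/U^{j-1}$, with associated Higgs bundle $H_j$.

\begin{proposition}\label{scalar}
For $\xi\in\sG$, $\phi_\xi$ acts on each $U_j$ as a scalar.
\end{proposition}

\begin{proof}
By (\ref{stable}) and (\ref{simpson}), $H_j$ has a harmonic metric $h_j$. Denote adjoints for $h_j$ by $\dagger$.

\emph{Step 1: the claim holds for $\xi\in\sF$.} As $\sF\subset\sG$, Hartogs' theorem gives a holomorphic map $\hat\theta:V\otimes L^{-1}\to\End E$ with $\hat\theta(s)=0$ and $\hat\theta(\nabla_vs)=\theta_v$. Let $W\otimes L^{-1}$ be its kernel. By (\ref{nablas}), $W$ is spanned by $s$ and the $\phi_{\xi'}s$ with $\xi'\in\sG$.

For $\xi\in\sF$ we have $\phi_\xi s=\nabla_\xi s=c(\xi)s$ with a scalar $c(\xi)$. By commutativity $\phi_\xi-c(\xi)$ kills $W$. Next, apply $\hat\theta$ to the identity
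\[(\partial_\xi+\phi_\xi)\nabla_vs=\nabla_v(c(\xi)s)+\nabla_{[\xi,v]}s.\]
We have $\partial_\xi\hat\theta=0$ by (\ref{liouville}). Also $\partial_\xi\theta_v=\theta_{[\xi,v]}$, since $\partial\theta=0$ and $\theta_\xi=0$. What remains is $\hat\theta(\phi_\xi\nabla_vs)=c(\xi)\theta_v$. So $\phi_\xi-c(\xi)$ maps $V$ into $W$.

Let $W_j\subset U_j$ be the image of $W\cap U^j$. Since $V/W\subset\End E\otimes L$, (\ref{CW}) with $\psi=0$ gives $\sum\deg_\sF W_j=\deg_\sF W\ge0$. The holomorphic structures of $U_j$ and $H_j$ differ by $\theta^*$, so they agree on the leaves of $\sF$. Hence (\ref{CW}) applies to $W_j\subset(U_j,h_j)$ with $\psi=\phi$, and equality must hold. So the orthogonal complement of $W_j$ is $\phi_\xi$--invariant. As $\phi_\xi-c(\xi)$ kills $W_j$ and maps $U_j$ into $W_j$, it is zero on $U_j$.

\emph{Step 2: $\phi_\xi$ is normal on $H_j$ for $\xi\in\sG$.} Let $I\subset\End H_j$ be the image of $T_X$ under the trace free part of $\phi$. By Step 1 it is a quotient of $T_X/\sF$, which equals $V/L\otimes L^{-1}$ in codimension one. So $I^*\subset V^*\otimes L$. This bundle is filtered with quotients flat along $\sG$, whence $\deg_\sG I\ge0$. Now $\mathrm{ad}\,\phi$ kills $I$. By (\ref{CW}), $I$ is invariant under the adjoint of $\mathrm{ad}\,\phi_\xi$, and so is killed by it. Thus $[\phi_\xi^\dagger,\phi_v]=0$ for all $v$.

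\emph{Step 3.} On a dense Zariski open set $X'$, the projectors onto the joint eigenspaces of the $\phi_\xi$, $\xi\in\sG$, are locally holomorphic sections of $\End H_j$. They commute with $\phi$, and they are selfadjoint by Step 2. So they are parallel for the flat connection of the harmonic bundle $\End H_j$. Since $\pi_1(X')\to\pi_1(X)$ is onto, the monodromy permutes them. Hence they decompose $H_j$ on a finite \'etale cover of $X$. But $U_j$ stays irreducible there, because the Zariski closure of the monodromy is connected. By (\ref{stable}) there is only one projector.
\end{proof}

\begin{proof}[Proof of (\ref{structure})]
We first note that the assertion implies
\begin{equation}\label{cyclic}
\theta^*s=0,\quad\text{and $V$ is spanned by $s$ and the $\phi_vs$.}
\end{equation}
Indeed, $\theta^*$ then kills $V_{\ge w_0}$. As $\partial_vs\in V_{\ge w_0}$, the $\phi_vs$ span $V$ modulo $V_{\ge w_0}$. Every $\xi$ with $\nabla_\xi s\in V_{\ge w_0}$ lies in $\sG$, so by (\ref{nablas}) the corresponding $\phi_\xi s$ and $s$ span $V_{\ge w_0}$.

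We use induction on $m$. Let $m=1$. By (\ref{scalar}) and (\ref{nablas}), $\sG=\sF$. Let $w$ be the highest weight. By (\ref{flag}), $\nabla_\xi s\in V_w+L$ implies $\xi\in\sG=\sF$. Since $s$ and its derivatives span $V$, this means $V_w=L$ and $w=w_0$. All weights lie in $[w_0-1,w_0]$, so $\theta$ reduces to a map $T_X\to\Hom(L,Q)$. Its kernel has corank $q$. Hence $\rk Q=q$, as required.

Let $m\ge2$, $U=U^1$ and $V'=V/U$. The assertion holds for $V'$, and we must show $\theta|_U=0$. Let $\sF'=\{v\mid\nabla_vs\in U+L\}$ be the foliation of the pair $(V',L)$. Define
\[\sigma:\sF'\to U\otimes L^{-1},\qquad\sigma(v)\equiv\nabla_vs\mod s.\]
This holomorphic map is onto in codimension one.

For $v\in\sF'$ we have $\theta_v=0$ on $V'$ by (\ref{flag}). By (\ref{nablas}) for $V'$, the image of $s$ in $V'$ is an eigenvector of $\phi_v$. By (\ref{cyclic}) and commutativity, $\phi_v$ is then a scalar on $V'$. Put
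\[\psi=\phi-\frac{\tr\phi|_{V'}}{\rk V'},\qquad\chi=\frac{\tr\psi|_U}{\rk U}.\]
Both traces are holomorphic $1$--forms, and $\psi_vV\subset U$ for $v\in\sF'$. For $\xi\in\sF'\cap\sG$ we have $\sigma(\xi)=\psi_\xi s$ by (\ref{nablas}) and $\psi_\xi|_U=\chi(\xi)$ by (\ref{scalar}). Commutativity gives
\begin{align}
\psi_v\sigma(\xi)&=\chi(\xi)\psi_vs&&(v\in\sF',\ \xi\in\sF'\cap\sG),\label{c1}\\
\chi(\xi')\sigma(\xi)&=\chi(\xi)\sigma(\xi')&&(\xi,\xi'\in\sF'\cap\sG).\label{c2}
\end{align}

\emph{We claim that $\sF'\subset\sG$.} Otherwise let $w$ be the highest weight with $\theta_vV_w\ne0$ for some $v\in\sF'$. Then $S=V_{\ge w}$ lies in $U$. Put $\sS=\sigma^{-1}(S\otimes L^{-1})$. By (\ref{flag}) and the choice of $w$ we have $\sS\subset\sG$.

\emph{Case 1: $\chi|_\sS=0$.} By (\ref{c1}), $\psi_vS=0$ for all $v\in\sF'$. The component of lowest weight gives $\theta_vV_w=0$, a contradiction.

\emph{Case 2: $\chi|_\sS\ne0$.} By (\ref{c2}), $S$ has rank one and $\chi$ vanishes on $\ker\sigma$. So $\chi$ induces a nonzero map $S\otimes L^{-1}\to\sO_X$, in codimension one and hence on $X$. By (\ref{metric}) for $V'$ we get $\deg_{\sF'}S\le\deg_{\sF'}L=0$. But $S=V_w$ is now the piece of highest weight, and its curvature in the direction $v$ is $\|\theta_v|_S\|^2$. So $\deg_{\sF'}S>0$. This contradiction proves the claim.

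If $\chi|_{\sF'}\ne0$, then $U$ has rank one by (\ref{c2}), and so $\theta|_U=0$. Otherwise $\psi_\xi U=0$ for $\xi\in\sF'$. For a local holomorphic section $\xi$ of $\sF'$, the sections $s$ and $\sigma(\xi)=\psi_\xi s$ are holomorphic for $V$, while $\psi_\xi$ is holomorphic for $H$. Therefore
\[0=\nabla^{0,1}(\psi_\xi s)=[\theta^*,\psi_\xi]s=\theta^*\sigma(\xi)-\psi_\xi\theta^*s.\]
By (\ref{cyclic}) for $V'$, $\theta^*s$ has values in $U$, so the last term vanishes. The $\sigma(\xi)$ span $U$. Hence $\theta^*|_U=0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of 1.) $\Rightarrow$ 2.) in (\ref{main})]
Condition 2.) can be checked on a finite \'etale cover, so we may use the pair $(V,L)$ of (\ref{dev}). By (\ref{structure}), $L$ is a subbundle, and (\ref{chern}) gives the Chern class equality. Moreover $N\otimes L=V/L$ is filtered with quotients $Q$ and $V_w$, $w>w_0$. These are killed by $\theta$, so they are seminegatively curved. Hence all subsheaves of $N\otimes L$ have degree $\le0$.
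\end{proof}

\para{Rigidity}
The following proposition extends the uniqueness of the projective structure of a ball quotient (\cite{MY}, \cite{Kl}).

\begin{proposition}\label{rigid}
If $V$ is irreducible and $q\ge2$, then $\eta$ is a scalar holomorphic $1$--form.
\end{proposition}

\begin{proof}
Subtracting such a form from $\nabla$, we assume $\tr\phi=0$. We have $E=L\oplus Q$, and $\eta=\eta_1+\eta_2$ by total weight. By (\ref{scalar}) and Hartogs' theorem, $\phi$ factors through $N=\Hom(L,Q)$.

The form $\eta_1$ is killed by $D'$ and $D''$. The action of $\eta_1^{1,0}$ on $N$ is a smooth tensor $N\otimes N\to N$, which is symmetric because $[\theta,\eta_1^{1,0}]=0$. For a smooth section $u$ of $N^*=\Hom(Q,L)$, the tensor belonging to $D''u$ is $(x,y)\mapsto u(x)y+u(y)x$. Choose $u$ so that the tensor of $\Gamma=\eta_1-D''u$ is trace free. As $\tr\Gamma=0$ on $E$, this means that $\Gamma^{1,0}$ kills $L$. The $\End L$--component of $D''\Gamma=0$ then shows $\Gamma^{0,1}=0$. So $\Gamma$ is holomorphic, and the $(1,1)$--part of $D'\eta_1=0$ is
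\[\theta^*\wedge\Gamma+\partial\db u+[\theta^*,[\theta,u]]=0.\]

In a unitary frame $e_a$ of $N$ write $\theta=\sum\theta_ae_a$ and $\Gamma=(\Gamma^c_{ab})$. Let $\Theta=\theta_1\wedge\dots\wedge\theta_q$, and let $\Theta_a$ be $(-1)^{a-1}$ times this product with $\theta_a$ omitted. The global $N$--valued form $\sum\overline{\Gamma^c_{ab}}\,\Theta_a\wedge\bar\Theta_c\otimes e_b$ is $\partial$--closed. Multiply the last equation by it and by $\omega^{n-q}$, and integrate. The second term gives zero by Stokes. The third involves only traces of $\Gamma$ and vanishes pointwise. The first gives $\pm\int|\Gamma|^2\Theta\wedge\bar\Theta\wedge\omega^{n-q}$. So $\Gamma=0$, and the harmonic form $\eta_1=D''u$ is zero.

Now $\phi\wedge\phi=0$ gives $\theta_v\eta_2(v')=\theta_{v'}\eta_2(v)$ on $Q$. As $q\ge2$, this forces $\eta_2=0$.
\end{proof}

\begin{proof}[Proof of (\ref{holonomy})]
Apply (\ref{structure}) on the cover from (\ref{dev}), and let $U$ be the fiber of $U^{m-1}$. As $L$ is a subbundle of $V/U^{m-1}$, the map $\delta$ is holomorphic and omits $\PP(U)$. The curvature $\alpha$ of $L$ has generic rank $\rk Q$, so $\rk Q=k$. If $k\ge2$, then by (\ref{rigid}) the connection on $V/U^{m-1}$ is projectively equal to $D'+D''$. The latter preserves the form $|\cdot|^2_L-|\cdot|_Q^2$, for which $L$ is positive.
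\end{proof}

\section{Extremal Chern classes}\label{secchern}

\para{The Higgs bundle of the foliation}
Assume condition 2.) of (\ref{main}). The projection $T_X\to N$ makes $\sO_X\oplus N$ a graded Higgs sheaf, with $\sO_X$ in degree one and $N$ in degree zero. A graded Higgs subsheaf of smaller rank lies in $N$. So 2.) says that this Higgs sheaf is semistable with $\Delta\cdot\omega^{n-2}=0$, and (\ref{JH}) applies. In particular $N$ is locally free.

Choose local roots $L$ of $K$ of order $q+1$ and put $E=L\oplus(N\otimes L)$. These bundles glue only up to roots of unity. This does no harm: metrics and connections on them make sense, while $\PP(E)$ and the bundles of homomorphisms between subquotients of $E$ are globally defined. By (\ref{JH}) we have a sequence of graded Higgs bundles
\[0\to U\to E\to E_0=L\oplus Q\to0,\]
where $(E_0,\theta)$ is harmonic and $U\subset N\otimes L$ is filtered with hermitian flat quotients. Put $k=\rk Q$, $\sG=\ker\theta$ and $\alpha=i\tr(\theta\wedge\theta^*)$. Then $\sG$ is a foliation with transverse volume $\alpha^k$, and $L$ and $Q$ are flat along it.

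\begin{proposition}\label{unitary}
$U$ is hermitian flat.
\end{proposition}

\begin{proof}
We pass to quotients of $E$ and use induction on the length of the filtration. So it suffices to treat an extension $0\to U_2\to U\to U_1\to0$ of nonzero hermitian flat bundles, and to show that it splits.

In a smooth graded splitting $E=E_0\oplus U_1\oplus U_2$, the Higgs operator of $E$ is $D''+e_1+e_2+b$. Here $e_j$ is a $1$--form of total weight zero with values in $\Hom(E_0,U_j)$, and $b$ is a $(0,1)$--form with values in $\Hom(U_1,U_2)$. We choose the splitting so that $e_1$ and $b$ are harmonic, and we must show $b=0$. The form
\[\zeta=b\wedge e_1=-D''e_2\]
is $D'$--closed. By the $D'D''$--lemma, $\zeta=(D'+D'')\tau$ for some $1$--form $\tau$.

Take unitary frames which are parallel along a leaf of $\sG$, and let $r=\rk U_1$. Write $b=(b_{aj})$, $\tau|_L=(\tau_a)$, $e_1|_L=(\lambda_j)$ and $e_1|_Q=(\epsilon_{jc})$. The $\lambda_j$ have type $(1,0)$ and the $\epsilon_{jc}$ have type $(0,1)$. On the leaf the $\lambda_j$ and $b_{aj}$ are closed, the $\lambda_j$ are linearly independent at a general point, and $d\tau_a=\sum_jb_{aj}\wedge\lambda_j$. Let $\Pi=\lambda_1\wedge\dots\wedge\lambda_r$, and let $\Pi_j$ be $(-1)^{j-1}$ times this product with $\lambda_j$ omitted.

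\emph{Step 1.} The sum $\sum\tau_a\wedge\Pi_j\wedge\bar b_{aj}\wedge\bar\Pi$ is independent of the unitary frames, so it is a smooth form on $X$. Along $\sG$ its differential is $\sum b_{aj}\wedge\Pi\wedge\bar b_{aj}\wedge\bar\Pi$. Integration against $\alpha^k\wedge\omega^{n-k-r-1}$ gives $\bar b_{aj}\wedge\Pi=0$ along $\sG$. (For $r=n-k$ this is trivially true.)

Let $N_1$ be the quotient of $N$ which extends $Q\otimes L^{-1}$ by $U_1\otimes L^{-1}$. We have shown that the holomorphic $1$--form $b^*$ vanishes on the kernel of $T_X\to N_1$. This map is onto in codimension one, so $b^*$ factors holomorphically through $N_1$.

\emph{Step 2.} Restriction to $U_1\otimes L^{-1}$ gives a holomorphic tensor $g$ on $X$ with $\bar b_{aj}=\sum_lg_{ajl}\lambda_l$ along $\sG$. It is a section of a bundle flat along $\sG$, hence parallel along $\sG$ as in (\ref{liouville}). So the differential of the global form $\sum g_{ajl}\,\tau_a\wedge\Pi_j\wedge\bar\Pi_l$ along $\sG$ is $\pm|g|^2\,\Pi\wedge\bar\Pi$. Integration against $\alpha^k\wedge\omega^{n-k-r}$ gives $g=0$. Thus $b$ vanishes along $\sG$, and we are done if $k=0$.

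\emph{Step 3.} Let $k>0$. By Step 2, at a general point
\[\sum_ai\,\bar b_{al}\wedge b_{aj}\wedge\alpha^{k-1}=P_{jl}\,\alpha^k\]
with a hermitian matrix $P\ge0$, which vanishes only if $b$ does. Choose the frame so that $P$ is diagonal at this point. The bundle $\Hom(E_0,U_2)$ has a flat hermitian form $\{\,,\}$, positive on $\Hom(L,U_2)$ and negative on $\Hom(Q,U_2)$. We compute
\[-\{\zeta,\zeta\}\wedge\alpha^{k-1}=\sum_jP_{jj}\Big(i\lambda_j\wedge\bar\lambda_j+\sum_ci\,\bar\epsilon_{jc}\wedge\epsilon_{jc}\Big)\wedge\alpha^k.\]
The left hand side is exact and the right hand side is semipositive. Integration against $\omega^{n-k-1}$ gives $P=0$. Hence $b=0$.
\end{proof}

\begin{proof}[Proof of 2.) $\Rightarrow$ 3.) in (\ref{main})]
By (\ref{unitary}) there is a smooth graded splitting $E=U\oplus E_0$ in which the Higgs operator is $D''+e$, with $e$ a harmonic $\Hom(E_0,U)$--valued form of total weight zero. Then $D'+D''+e$ is a flat connection. It preserves $U$, the metric on $U$, and the form $|\cdot|_L^2-|\cdot|_Q^2$ on $E/U$. So the holonomy of $\PP(E)$ lies in $G_{k,q}$.

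Since $\theta^*$ and $e^{0,1}$ kill $L$, the line $L$ defines a holomorphic equivariant map $\tilde X\to\DD_{k,q}$. Its differential is $\theta+e^{1,0}$, which is the projection $T_X\to N$. The proof of (\ref{main}) is complete.
\end{proof}

\begin{proof}[Proof of (\ref{points})]
Let $X$ have a projective structure. If $K_X$ is not pseudoeffective, then $X$ contains a rational curve. This follows from Mori theory if $X$ is projective, and in general from Ou's theorem that such an $X$ is uniruled (\cite{Ou}). As observed in \cite{JR}, the curve lifts to $\tilde X$, so $T_X$ is ample on it. Then $X$ is rationally connected and hence simply connected (\cite{Ca}). The development is then an isomorphism onto $\PP_n$.

Otherwise (\ref{main}) with $\sF=0$ gives a local biholomorphism $\delta:\tilde X\to\DD_{k,n}$. For $k=0$ or $k=n$, $X$ has constant holomorphic sectional curvature and is a torus quotient or a ball quotient. Let $0<k<n$.

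\emph{(i) Completeness.} The fibers of $p:\DD_{k,n}\to\B_k$ carry a $G_{k,n}$--invariant family of complete flat metrics. Extend their pull back to a Riemannian metric on $X$ for which $p\circ\delta$ is a Riemannian submersion. By completeness $p\circ\delta$ is a fiber bundle. Its fibers are connected and complete, and $\delta$ maps them locally isometrically to $\C^{n-k}$. So $\delta$ is bijective, and $X=\Gamma\backslash\DD_{k,n}$ with $\Gamma\subset G_{k,n}$ discrete.

\emph{(ii) The image $\bar\Gamma\subset PU(k,1)$ is discrete.} The quotient of $G_{k,n}$ by its radical is $PU(k,1)\times PU(n-k)$, and the second factor is compact. So by Auslander's theorem (\cite{Ra}, 8.24) the identity component $A$ of the closure of $\bar\Gamma$ is solvable.

If $A$ has no fixed point in $\B_k$, it has one or two on the boundary. Then a subgroup of index $\le2$ in $\bar\Gamma$ fixes a boundary point, and preserves its Busemann function up to constants. This function is a potential of the K\"ahler form of $\B_k$. So $c_1(K_X)=0$, contradicting $k>0$. Hence the fixed set of $A$ is a nonempty totally geodesic submanifold. It is invariant under the cocompact group $\bar\Gamma$, so it is all of $\B_k$, and $A=1$.

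\emph{(iii) $k=1$.} After a finite \'etale cover, $\bar\Gamma$ and the image of $\Gamma$ under omission of the block $\lambda$ are torsion free. We get a submersion $f:X\to C=\bar\Gamma\backslash\B_k$. The kernel $\Lambda$ of $\Gamma\to\bar\Gamma$ acts on each fiber $\C^{n-k}$ as a Bieberbach group. Its rotation part is finite, hence trivial. So the fibers of $f$ are tori, and $\Lambda\subset\Hom(\C^{k+1},\C^{n-k})$ has rank $2(n-k)$.

The complex span of $\Lambda$ is invariant under the real Zariski closure of the image of $\Gamma$ in $PU(k,1)\times PU(n-k)$. By Borel density and compactness of the second factor, this closure contains $PU(k,1)$. So the span is $\Hom(\C^{k+1},U')$ for a subspace $U'$. As the fibers are compact, $U'=\C^{n-k}$. Thus $(k+1)(n-k)\le2(n-k)$ and $k=1$. The relative cotangent bundle of $p$ is $\sO(-1)$ tensored with a unitary representation. Hence $f_*\Omega^1_{X/C}$ has slope $\frac12\deg K_C$.

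\emph{(iv) The projective case.} Here $X$ is a torsor under an abelian scheme $J\to C$. A multisection $Z$ gives the \'etale map $X\to J$, $x\mapsto\sum_{z\in Z_{f(x)}}(x-z)$. A component of the preimage of the zero section is \'etale over $C$, and base change to it produces a section.

\emph{(v) The converse.} Only the last case needs proof. The Higgs bundle of $R^1f_*\C$ is harmonic. For a subbundle $S\subset f_*\Omega^1_{X'/C}$, both the kernel of the Higgs field on $S$ and the Higgs subsheaf generated by $S$ therefore have degree $\le0$. This gives $2\deg S\le\rk S\cdot\deg K_C$. So $f_*\Omega^1_{X'/C}\otimes K_C^{-1/2}$ is semistable of degree zero, and $\Omega^1_{X'}\otimes f^*K_C^{-1/2}$ is nef. Moreover $c_1(K_{X'})=\frac{n+1}2f^*c_1(K_C)$ and $c_1^2(X')=c_2(X')=0$. Hence 2.) of (\ref{main}) holds on $X'$ for every K\"ahler class, and therefore on $X$.
\end{proof}

\section{Examples}

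\para{All models occur}\label{allk}
We first construct regular foliations. For $k=0$ take a linear foliation on an abelian variety. For $1\le k\le q$ we use classical families of unitary type.

Let $F=\mathbb Q(\sqrt2,i)$ and $\Lambda=\sO_F^{k+1}$, with the hermitian form
\[h(z,z)=\sqrt2|z_0|^2-|z_1|^2-\dots-|z_k|^2,\]
linear in the first variable. Then $\Lambda_\R=V_0\oplus V_1$, where $h$ has one positive direction on $V_0$ and its Galois conjugate is negative definite on $V_1$. Identify $\B_k$ with the set of positive lines $x\subset V_0$. A small congruence subgroup $\Gamma$ of the unitary group of $\Lambda$ acts freely and cocompactly on $\B_k$.

Give $\Lambda_\R$ the complex structure which is $-i$ on $x$ and $i$ on $x^\perp\oplus V_1$. Its complex linear forms are spanned by $(V_0/x)^*$, $V_1^*$ and the forms $\lambda\mapsto h(z,\lambda)$ with $z\in x$. They vary holomorphically with $x$, and $\tr_{F/\mathbb Q}(ih)$ is a Riemann form up to sign. So we obtain a projective abelian scheme over $\Gamma\backslash\B_k$. Let $Y$ be its fiber power with $q-k$ factors. On $\tilde Y=\B_k\times\Lambda_\R^{q-k}$ the map
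\[\delta([z],\lambda_1,\dots,\lambda_{q-k})=[h(z,\lambda_1):\dots:h(z,\lambda_{q-k}):z]\]
is a holomorphic submersion onto $\DD_{k,q}$, after rescaling $z_0$. It is equivariant for a representation $\Lambda^{q-k}\rtimes\Gamma\to G_{k,q}$.

Now let $n>q$. Multiplying $Y$ by a projective space, assume $\dim Y\ge n$. Let $X\subset Y$ be a general linear section of dimension $n$. By the usual dimension count, $T_X\to N|_X$ fails to be onto only in codimension $\ge n-q+1\ge2$. So $X$ inherits a foliation as in (\ref{main}) with the same $k$ and $q$.

\para{The hypotheses}\label{necessary}
1.) Let $X$ be projective with $n>q$, and let $V$ be the flat bundle of any $\rho:\pi_1(X)\to Sl_{q+1}(\C)$. Choose $A$ so ample that the sections of $V\otimes A$ generate $1$--jets, and let $s$ be a general section. Then $s$ and its derivatives span outside a set of codimension $\ge n-q+1\ge2$. This gives a transversely projective foliation with holonomy $\rho$ and $K=A^{-q-1}$.

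2.) For $q<n$, pseudoeffectivity does not follow from regularity and the absence of rational curves. Let $g$ be a nonconstant elliptic function with simple zeros and poles. The submersion $(z,w)\mapsto e^zg(w)\in\PP_1$ defines a regular transversely projective foliation with $\deg K<0$ on a product of two elliptic curves. It is one of the turbulent foliations of \cite{Gh}.

3.) In (\ref{pair}) it is not enough to ask for spanning at a general point. Let $a(\tau)\neq0$ be a modular form of weight one for a torsion free cocompact lattice in $Sl_2(\R)$, with quotient curve $C$. The map
\[(\tau,z)\mapsto[e^za(\tau)\tau:e^za(\tau):1]\]
is equivariant on the universal cover of the product of $C$ with an elliptic curve. It branches along the zeros of $a$. Here $L$ is trivial, but $V/L$ contains the pull back of $K_C^{1/2}$, so the conclusion of (\ref{structure}) fails.

\end{document}
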